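\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Com}{\mathcal{C}}
\newcommand{\Sam}{\mathcal{S}}
\newcommand{\All}{\mathcal{A}}
\DeclareMathOperator{\lce}{lce}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\nxt}{next}
\newcommand{\learn}{\mathsf{learn}}
\newcommand{\match}{\mathsf{match}}

\title{Deterministic Sparse Suffix Sorting in Optimal Time and Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a read-only packed text of length $n$ over an alphabet of size $\sigma$, and any $m$ of its positions, we compute the sparse suffix array and the sparse longest common prefix array deterministically in $\Oh(n/\log_\sigma n+m)$ time with $\Oh(m)$ words of space. This is optimal for every $m\ge 2$. If the positions arrive online, we need $\Oh(c/\log_\sigma n+m\lg m)$ time, where $c$ is the number of text positions that must be inspected to tell the chosen suffixes apart. The online algorithm overwrites (and restores) parts of the text only if $m$ is not known in advance.
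\end{abstract}

\section{Introduction}

A text index often needs only some of the suffixes of a text. In the \emph{sparse suffix sorting problem} we receive a text $T[1..n]$ and a set $\Pos$ of $m$ positions. We have to output the \emph{sparse suffix array} (SSA), which lists $\Pos$ in the lexicographic order of the suffixes $T[p..]$, and the \emph{sparse longest common prefix array} (SLCP), which holds the length of the longest common prefix (LCP) of every two adjacent suffixes in this order. The two arrays are equivalent to the sparse suffix tree~\cite{KU96}. Since they occupy $\Oh(m)$ words, the challenge is to compute them quickly within the same space.

With randomization, $\Oh(n)$ time is possible. After the work of Bille et al.~\cite{BFGKSV16} and I et al.~\cite{IKK14}, this bound was reached by a Monte Carlo algorithm of Gawrychowski and Kociumaka~\cite{GK17} and by a Las Vegas algorithm of Birenzwige et al.~\cite{BGP20}. On a rewritable packed text, Prezza~\cite{Prezza} gave a Monte Carlo algorithm that can run in sublinear time.

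Less is known about deterministic algorithms. Fischer, I and K\"oppl~\cite{FIK} gave an online algorithm for rewritable texts. Its running time depends on the number $c$ of positions that must be inspected, which can be far smaller than $n$. For read-only texts, the best bound we know of is the $\Oh(n\log_m n)$ time of Kosolobov and Sivukhin~\cite{KS24}. It requires $m=\Omega(\lg^2 n)$ and is linear only for $m=n^{\Omega(1)}$. They left open whether packed texts admit a faster construction in $\Oh(m)$ space. The known tools for packed texts~\cite{KK19,EK26} use working space proportional to the text. Table~\ref{tab} summarizes these results.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Time & Text & Remarks & Reference\\
\midrule
$\Oh(n)$ & read-only & randomized & \cite{GK17,BGP20}\\
$\Oh(n/\log_\sigma n+m\lg^2 n)$ & restored & Monte Carlo, in-place & \cite{Prezza}\\
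$\Oh(c(\sqrt{\lg\sigma}+\lg\lg n)+m\lg m\lg n\lg^* n)$ & restored & online & \cite{FIK}\\
$\Oh(n\lg(n/m))$ & read-only & $m=\Omega(\lg n)$ & \cite{BGP20}\\
$\Oh(n\log_m n)$ & read-only & $m=\Omega(\lg^2 n)$ & \cite{KS24}\\
\midrule
$\Oh(c/\log_\sigma n+m\lg m)$ & read-only & online, $m$ known & Thm.~\ref{thmOnline}(a)\\
$\Oh(c/\log_\sigma n+m\lg m)$ & restored & online & Thm.~\ref{thmOnline}(b)\\
$\Oh(n/\log_\sigma n+m)$ & read-only & & Thm.~\ref{thmOffline}\\
\bottomrule
\end{tabular}
\caption{Sparse suffix sorting in $\Oh(m)$ words. Algorithms are deterministic unless noted otherwise.}
\label{tab}
\end{table}

\subsection{Computational Model}

We use the word RAM with word size $w=\Theta(\lg n)$, with multiplication and the usual constants depending only on $w$. The characters are integers in $[0..\sigma)$ with $2\le\sigma\le n^{\Oh(1)}$, stored with $\lceil\lg\sigma\rceil$ bits each. Let $b:=\max(1,\lfloor\log_\sigma n\rfloor)$. A \emph{scan} compares two substrings from left to right, and takes $\Oh(1+h/b)$ time if it matches $h$ characters. The text does not count towards the space. It is read-only, except when we speak of the \emph{restore model}, in which it may be modified but has to be intact at the end.

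\subsection{Algorithm Outline and Results}

Let $\lce(x,y):=\lcp(T[x..],T[y..])$ be the \emph{longest common extension} (LCE) of two positions. Following~\cite{FIK}, put
\[
\Com:=\bigcup_{p,p'\in\Pos,\ p\ne p'}[p..p+\lce(p,p')]\qquad\text{and}\qquad c:=|\Com|\le n+1 .
\]

Our online algorithm uses neither fingerprints nor a locally consistent parsing. It compares substrings by scanning, and reports successful comparisons to a new data structure, the \emph{equality cache}. The cache never reads the text, but deduces further equalities from the reported ones. The key fact is that a text region of $N$ blocks admits only $\Oh(N)$ successful comparisons of block-sized windows that the cache cannot predict, although these windows may start at arbitrary offsets. With one cache for each power-of-two window length, the total length of all scans stays proportional to the size of the region.

\begin{theorem}\label{thmOnline}
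Suppose that $m$ positions of $T$ arrive one by one in any order. Their SSA and SLCP can be maintained (as a sorted list) deterministically in $\Oh(c/\log_\sigma n+m\lg m)$ total time with $\Oh(m)$ words of space
\begin{enumerate}[(a),nosep]
\item on a read-only text, if $m$ is known in advance, and
\item in the restore model, if it is not.
\end{enumerate}
\end{theorem}

This improves both terms of the bound of~\cite{FIK}. The first term is necessary on every instance: changing the character at any of at least $c-m$ positions changes the output, and writing the output takes $\Omega(m)$ time. The algorithm of part (a) accesses the text only through scans and character comparisons. Hence it also works for general ordered alphabets, with $b=1$. There its running time $\Oh(c+m\lg m)$ is optimal by the lower bound for comparison sorting.

The term $m\lg m$ exceeds $n/b$ only if $m>n/(b\lg n)$. In that range there is enough space to run the algorithm of~\cite{KS24} on a shortened text that is never written down. This gives the optimal worst-case bound for all $m$.

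\begin{theorem}\label{thmOffline}
For every $m\in[1..n]$, the SSA and SLCP of $m$ arbitrary positions of a read-only text can be computed deterministically in $\Oh(n/\log_\sigma n+m)$ time with $\Oh(m)$ words of space.
\end{theorem}

\subsection{Relationship to LCE Queries}

On the way we obtain an amortized trade-off for LCE queries.

\begin{theorem}\label{thmLCE}
Let $b\lg n\le\tau\le n$. Any $k$ LCE queries on a read-only text can be answered online and deterministically in $\Oh((n+k\tau)/\log_\sigma n)$ total time with $\Oh(n/\tau)$ words of space.
\end{theorem}

The closest relatives of the equality cache are the procedures of~\cite{BFGKSV16,IKK14,GK17} that verify the answers to $m$ LCE queries offline. They represent equalities as edges of a graph on text blocks, and deduce periods from its cycles. The best of them~\cite{GK17} uses graph spanners and takes $\Oh(n\sqrt{\lg m})$ time. We adopt this graph view. What is new is that we cluster the graph online with constant radius, and pass the clusters on to ever \emph{shorter} blocks, so that the alignment errors form a geometric series. The resulting pointers resemble those of block trees~\cite{BlockTrees}. Remembering successful comparisons at geometrically growing lengths appears, with linear space, in~\cite{GKRW16}. Viewing a set of suffixes at a coarse granularity is an idea of~\cite{IKK14,GK17}.

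\subsection{Outline of this Article}

Section~\ref{secCache} presents the equality cache, and Section~\ref{secLCE} applies it to LCE queries. Sections~\ref{secSort} and~\ref{secRestore} prove the two parts of Theorem~\ref{thmOnline}. Section~\ref{secMany} proves Theorem~\ref{thmOffline}.

\subsection{Preliminaries}

We write $[x..y)$ for $[x..y-1]$, and call an interval $[is..(i+1)s)$ with integer $i$ \emph{aligned}. Outside $[1..n]$ the text is filled with a new smallest character $\$$. We identify a suffix with its starting position. The \emph{periodicity lemma}~\cite{FW65} says that a string of length at least $\pi+\pi'$ with periods $\pi$ and $\pi'$ has the period $\gcd(\pi,\pi')$.

A \emph{dictionary} is the deterministic structure of P\u{a}tra\c{s}cu and Thorup~\cite{PT14}. It stores $k$ keys of $\Oh(w)$ bits in $\Oh(k)$ words, and supports updates and predecessor queries in $\Oh(1+\lg k/\lg w)$ time.

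A \emph{sorted set} of strings is an AVL tree together with the list of Amir et al.~\cite[Theorem~1]{Amir14}. This list takes $\Oh(1)$ words per string and returns the LCP length of any two members in constant time. It inserts a string in constant time, given its place and its LCP lengths with both neighbors.

We locate a string $P$ in a sorted set of size $k$ by the following \emph{binary search}~\cite{Amir14}. While descending the tree we keep a \emph{witness}, which is a member $Y$ together with $h=\lcp(P,Y)$. If the current node $Z$ has $\lcp(Y,Z)<h$, then $\lcp(P,Z)=\lcp(Y,Z)$. Otherwise $\lcp(P,Z)\ge h$. We then compute this value by an \emph{extension}, and $Z$ becomes the witness. In both cases one character comparison tells us where to descend. The search takes $\Oh(\lg k)$ time and extensions, and $h$ never decreases. Both neighbors of $P$ are visited, so the final $h$ is the maximum over all members.

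We also use the \emph{blind search} of Ferragina and Grossi~\cite{FG99}, in the following form.

\begin{lemma}\label{lemBlind}
Given a position $p$ and $k$ members of a sorted set of suffixes, we can find in $\Oh(k)$ time one of them, $q$, that maximizes $\lce(p,q)$. Every other one of them, $y$, satisfies $\lce(p,y)=\min(\lce(p,q),\lce(q,y))$.
\end{lemma}
\begin{proof}
Keep a candidate $q$. For each further member $y$, let $h:=\lce(q,y)$, and replace $q$ by $y$ if $T[p+h]=T[y+h]$. If $\lce(p,q)\ne\lce(p,y)$, then $h$ is the smaller of these two values, so the test picks the better position. The second claim follows from the maximality of $q$.
\end{proof}

\section{Equality Caches}\label{secCache}

Fix a power of two $s$. The \emph{window} of radius $\rho$ at an integer $x$ is $T[x-\rho..x+\rho)$. We write $x\equiv_\rho y$ if the windows of radius $\rho$ at $x$ and $y$ are equal. With a special symbol $\star$, we write $x\equiv_\rho\star$ if the window at $x$ has a period less than $2s$. A \emph{label} of $x$ is any $\lambda\in\mathbb{Z}\cup\{\star\}$ with $x\equiv_{4s}\lambda$.

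\begin{lemma}\label{lemLabel}
If $x$ and $y$ have a common label and $T[x-4s..x)=T[y-4s..y)$, then $x\equiv_{4s}y$.
\end{lemma}
\begin{proof}
This is clear for an integer label. Otherwise the two windows have periods $\pi,\pi'<2s$. Their common left half has length $4s$, and therefore the period $g=\gcd(\pi,\pi')$. It follows that both windows have the period $g$. As they start with the same $g$ characters, they are equal.
\end{proof}

An \emph{equality cache} maintains, implicitly, a set $L(x)$ of $\Oh(1)$ labels for every integer $x$. Its only update operation is
\[
\learn(x,y),\quad\text{which may be called if }x\equiv_{8s}y\text{ and }L(x)\cap L(y)=\emptyset .
\]
Thus the cache is told equalities of radius $8s$, but vouches only for radius $4s$.

\subsection{Levels, Links and Centers}

The cache has levels $r=0,1,2,\dots$ with the parameters
\[
s_r:=\max(1,s/2^r),\qquad \rho_0:=8s,\qquad \rho_{r+1}:=\rho_r-2(s_r-1).
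\]
Then $\rho_r\ge 4s$ for all $r$. For integers $a,a'$ we have
\begin{equation}\label{eqShift}
a\equiv_{\rho_r}a'\ \text{ and }\ |i|\le 2(s_r-1)\quad\Longrightarrow\quad a+i\equiv_{\rho_{r+1}}a'+i .
\end{equation}

The \emph{blocks} of level $r$ are the aligned intervals of length $s_r$. A block $u$ of level $r$ collects up to $20$ \emph{links}. A link is a pair $(a,a')$ of integers with $a\in u$, and its \emph{target} is the block of level $r$ containing $a'$. A block is initially \emph{open}, and may later be \emph{closed} for good. On a closed block a map $\phi_r$ is defined, which is either a translation or the constant $\star$. We keep two invariants.

\begin{description}[nosep]
\item[Property 1:] Every link $(a,a')$ of level $r$ satisfies $a\equiv_{\rho_r}a'$.
\item[Property 2:] Every $z$ in a closed block of level $r$ satisfies $z\equiv_{\rho_{r+1}}\phi_r(z)$.
\end{description}

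The \emph{path} of $z$ from level $r$ is the sequence $z_r:=z,\ z_{r+1}:=\phi_r(z_r),\dots$ It stops at the first $z_i$ that lies in an open block of level $i$. If it reaches $\star$, it stays at $\star$ on all further levels. Its \emph{end} $\nu_r(z)$ is the last $z_i$, or $\star$. By Property~2, $z\equiv_{\rho_i}z_i$ along the path.

Let $x_0,x_1,\dots$ be the path of $x$ from level $0$. If it reaches $\star$, we set $L(x):=\{\star\}$. If it stops in the open block $u$ of level $r$, we set
\[
L(x):=\{x_r\}\cup\{\nu_r(x_r+a'-a):(a,a')\text{ is a link of }u\}.
\]
By the two properties and~\eqref{eqShift}, these are labels of $x$.

To execute $\learn(x,y)$, follow the paths of $x$ and $y$ from level $0$ to the first level $r$ on which $x_r$ or $y_r$ lies in an open block. This level exists, since otherwise $\star\in L(x)\cap L(y)$. By symmetry, let $x_r$ lie in the open block $u$.

\begin{description}[nosep]
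\item[Rule 1:] If $y_r=\star$, or if $y_r$ lies in the target of a link of $u$, close $u$ with $\phi_r=\star$.
\end{description}
Otherwise add the link $(x_r,y_r)$ to $u$. If $u$ now has $20$ links, apply one of the next two rules. Initially no block is \emph{claimed}.
\begin{description}[nosep]
\item[Rule 2:] If none of the $20$ targets is claimed, $u$ becomes a \emph{center}. Each of its links claims its target, and $u$ is closed with $\phi_r(z)=z$.
\item[Rule 3:] If the target of a link $(a,a')$ of $u$ has been claimed by a link $(e,e')$, close $u$ with $\phi_r(z)=z+(a'-a)-(e'-e)$.
\end{description}
The blocks that have a link, are closed, or are claimed are stored in a dictionary.

\begin{lemma}\label{lemInv}
The rules preserve Properties 1 and 2. Every integer value of $\phi_r$ lies within distance $2(s_r-1)$ of a center of level $r$.
\end{lemma}
\begin{proof}
We have $x_r\equiv_{\rho_r}x\equiv_{\rho_r}y\equiv_{\rho_r}y_r$, which gives Property~1. Let $z\in u$.

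If $y_r=\star$, the window of radius $\rho_r$ at $x_r$ has a period less than $2s$, and it contains the window of radius $\rho_{r+1}$ at $z$.

Suppose that $y_r$ lies in the target of a link $(a,a')$ of $u$. The shifts $a'-a$ and $y_r-x_r$ are different, since otherwise $\nu_r(y_r)=\nu_0(y)$ would belong to $L(x)\cap L(y)$. They differ by some $\pi\le 2(s_r-1)$. By~\eqref{eqShift}, the window of radius $\rho_{r+1}$ at $z$ recurs at both shifts. A string with two occurrences at distance $\pi$ has the period $\pi$, so $z\equiv_{\rho_{r+1}}\star$.

Rule~2 is trivial. For Rule~3, write $z=a+i$ and $i':=i+a'-e'$. Since $a'$ and $e'$ lie in one block, $|i'|\le 2(s_r-1)$. By~\eqref{eqShift},
\[
z\equiv_{\rho_{r+1}}a'+i=e'+i'\equiv_{\rho_{r+1}}e+i'=\phi_r(z),
\]
and $e$ lies in a center.
\end{proof}

\subsection{Upper Bound on the Number of Updates}

For the rest of this section, assume that the arguments of all calls of $\learn$ lie in $N\ge 2$ blocks of level $0$. The cache need not know these blocks.

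\begin{lemma}\label{lemCount}
At most $N/2^r$ blocks of level $r$ are ever closed. There are $\Oh(N)$ calls of $\learn$, and they need $\Oh(N)$ dictionary operations and words in total. For each $x$, only $\Oh(\lg^2N)$ different labels ever appear in $L(x)$.
\end{lemma}
\begin{proof}
Call the $N$ given blocks \emph{active}. Call a block of level $r+1$ active if it has a position within distance $2(s_r-1)$ of a center of level $r$. By Lemma~\ref{lemInv}, the paths followed by $\learn$ visit only active blocks. So only active blocks get links, are targets, or are closed.

Let $N_r$ be the final number of active blocks of level $r$. By Rule~1, the links of a block have distinct targets. Each center therefore claims $20$ active blocks, and no block is claimed twice. Hence level $r$ has at most $N_r/20$ centers. The positions within distance $2(s_r-1)$ of a center lie in five blocks of level $r$, and thus in ten blocks of level $r+1$. This gives $N_{r+1}\le N_r/2$, and so $N_r\le N/2^r$.

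A call that stops at level $r$ adds a link to an active block of this level or closes it. There are at most $20N_r$ such calls, each with $\Oh(r+1)$ dictionary operations. These bounds sum to $\Oh(N)$.

Finally, a path changes only by growing, and it has $\Oh(\lg N)$ distinct elements. Each element of the path of $x$ gives rise to at most $20$ further paths through links. All labels ever in $L(x)$ lie on these $\Oh(\lg N)$ paths.
\end{proof}

\subsection{Computing the Labels}

Following paths level by level would be too slow for our purpose. We compress them, with a parameter $j$ that trades space for time.

\begin{lemma}\label{lemFast}
Fix an integer $j\ge1$. Each set $L(x)$ can be computed with
$\Oh\bigl(\lg(2+\min(\lg s,\lg N)/j)\bigr)$
dictionary operations, apart from $\Oh(3^{j/2}N+N\lg N/s)$ dictionary operations and words over the lifetime of the cache.
\end{lemma}
\begin{proof}
It suffices to compute the end of a path from any level. Let $r^+:=r+\lceil(r+j)/2\rceil$ for $r<\lg s$, and $r^+:=\infty$ otherwise. A \emph{skip} follows a path from level $r$ to level $r^+$, or to its end if that comes first. Since $r^++j\ge\frac32(r+j)$ and no block above level $\lg N$ is closed, the number of skips per path is within the first bound.

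We partition each closed block $u$ of level $r$ into intervals, called \emph{fragments}. A fragment $I$ stores a level $i\in[r..r^+]$ and the image of $I$ on level $i$. This image is $\star$ or a translate of $I$ inside one block. Initially $u$ is a single fragment with $i=r$. To skip from $z\in u$, we find its fragment by a predecessor query. While $i<r^+$ and the image lies in a closed block, we \emph{advance} the fragment: we apply $\phi_i$, cut the fragment at the block borders of level $i+1$, and continue with the part containing $z$. There are at most three parts, as $s_i\le 2s_{i+1}$.

A skip costs $\Oh(1)$ dictionary operations, plus $\Oh(1)$ per advance. For $r<\lg s$, the fragments of $u$ are advanced $\Oh(3^{r^+-r})=\Oh(3^{(r+j)/2})$ times in total. For $r\ge\lg s$, the block is a single position, and there are $\Oh(\lg N)$ advances. We multiply by $N/2^r$ and sum over $r$. Since $\sqrt3<2$, this yields the second bound.
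\end{proof}

\section{LCE Queries with Equality Caches}\label{secLCE}

In this and the next section, $m\ge4$, and $\tau\ge b\lg m$ is a power of two. Our unit of time is $t:=\tau/b\ge\lg m$, the cost of scanning $\tau$ characters. An operation on a dictionary with $\Oh(m)$ keys takes $\Oh(\mu)$ time, where $\mu:=1+\lg m/\lg w$. With $G:=\min(\lg\tau,\lg m)$ we have
\begin{equation}\label{eqBudget}
G\mu\le\lg m+(\lg b+\lg t)\frac{\lg m}{\lg w}=\Oh\Bigl(\lg m+\lg t\cdot\frac{\lg m}{\lg\lg m}\Bigr)=\Oh(t),
\end{equation}
because $b$ and $\lg m$ are $\Oh(w)$, and $t\ge\lg m$.

\subsection{Matching a Suffix Against a Set}

Let $\Sam$ be a sorted set of at most $m/\lg^3m$ suffixes, called \emph{samples}. Samples may be added over time, but are never removed. Each node of the AVL tree of $\Sam$ stores the oldest sample in its subtree.

Let $Q$ be either $\Sam$ or a single position, and let $p\notin Q$. The operation $\match(p,Q,\Lambda)$ returns the maximum of $\min(\Lambda,\lce(p,q))$ over $q\in Q$, and a position $q$ attaining it. We say that the call is \emph{confined} to a set $U$ if $[p..p+h)\cup[q..q+h)\subseteq U$ for all $q\in Q$, where $h=\min(3\Lambda,\lce(p,q))$.

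\begin{lemma}\label{lemMatch}
A sequence of calls of $\match$ that are all confined to one set $U$ of size $\Oh(m\tau)$ can be answered online with $\Oh(m)$ words of space. The total time is $\Oh(mt)$, plus $\Oh(t)$ for each call with $\Lambda\le\tau^6$ and $\Oh(t\lg m)$ for each other call. The set $U$ need not be known.
\end{lemma}
\begin{proof}
Let $\ell_j:=2^j\tau$. For each \emph{scale} $j\ge1$ we keep an equality cache with $s=\ell_j$. We denote its label sets by $L_j$ and compute them by Lemma~\ref{lemFast} with parameter $j$. We keep one more dictionary, the \emph{memo}.

Within a call, let $\rep(d)$ be the oldest $q\in Q$ with $\lce(p,q)\ge d$. A \emph{step} of scale $j$ starts at a \emph{depth} $d$ that is a multiple of $\ell_j$, with $d\ge8\ell_j$ if $j\ge1$. It is given $q=\rep(d)$. It either returns $\rep(d+\ell_j)$ or finishes the whole call.

\paragraph{Scale $0$.}
We run the binary search for $T[p..]$ in $Q$. The first witness is $q$, after a scan from offset $d$. Extensions are scans from the current offset $h$, and we stop as soon as $d+\tau$ characters match. If this never happens, we have found $\max_{y\in Q}\lce(p,y)$, and we finish the call. Otherwise the members sharing $d+\tau$ characters with the witness form a range of $Q$. We find this range and its oldest member in $\Oh(\lg m)$ time. The step takes $\Oh(\tau/b+\lg m)=\Oh(t)$ time.

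\paragraph{Scale $j\ge1$.}
\begin{enumerate}[(1),nosep]
\item If $L_j(p+d)\cap L_j(q+d)\ne\emptyset$, return $q$.
\item If $Q=\Sam$ and the memo has an entry $(j,d,q,\lambda)\mapsto q'$ with $\lambda\in L_j(p+d)$, return $q'$.
\item Otherwise the step is a \emph{miss}. Make $16$ consecutive steps of scale $j-1$. Unless they finish the call, they yield $q':=\rep(d+\ell_j)$ and $q'':=\rep(d+8\ell_j)$, and the miss is \emph{completed} as follows. If $L_j(p+d)\cap L_j(q''+d)=\emptyset$, call $\learn(p+d,q''+d)$ on the cache of scale $j$. Otherwise take a label $\lambda$ from this intersection and add $(j,d,q,\lambda)\mapsto q'$ to the memo. Return $q'$.
\end{enumerate}

\medskip
The call itself starts at depth $0$ and makes steps until the depth is at least $\Lambda$. It uses scale $0$ for $d<16\tau$, and scale $j\ge1$ for $8\ell_j\le d<16\ell_j$.

\paragraph{Correctness.}
Line~(1) is correct by Lemma~\ref{lemLabel}, since $\lce(p,q)\ge d\ge4\ell_j$. An entry used in line~(2) was created for some position $p_0$. Both $p$ and $p_0$ share $d$ characters with $q$, and $\lambda$ is a label of both $p+d$ and $p_0+d$. By Lemma~\ref{lemLabel}, $p$ and $p_0$ share $d+\ell_j$ characters. Samples added since then are younger than $q'$, so $q'=\rep(d+\ell_j)$. The call of $\learn$ in line~(3) is allowed, because $d\ge8\ell_j$ and $\lce(p,q'')\ge d+8\ell_j$.

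\paragraph{Cost of the caches.}
A call uses scale $j\ge1$ only if $8\ell_j\le\min(\Lambda,|U|)$. So it uses $\Oh(\lg m)$ scales, and $\Oh(G)$ scales if $\Lambda\le\tau^6$. An outermost step of scale $j\ge1$ at depth $d<\Lambda$, with its recursion, stays below depth $d+16\ell_j<3\Lambda$. Hence, whenever we call $\learn$ at scale $j$, the windows of radius $8\ell_j$ at both arguments lie in $U$. The arguments therefore lie in at most $|U|/\ell_j=\Oh(m/2^j)$ blocks of level $0$. We apply Lemmas~\ref{lemCount} and~\ref{lemFast}, using $\ell_j\ge\lg m$. All caches together receive $\Oh(m)$ calls of $\learn$, and their lifetime cost is $\sum_j\Oh(3^{j/2}m/2^j)=\Oh(m)$ dictionary operations and words.

\paragraph{Size of the memo.}
Charge a new entry to $q''$. The recursion in line~(3) does not change the label sets of scale $j$. As line~(1) failed, we have $q''\ne q$, and in particular $Q=\Sam$. As line~(2) failed, the key is new.

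Let $h$ be the largest LCE of $q''$ with an older sample. Then $d\le h$ because of $q$, and $h<d+8\ell_j$ by the choice of $q''$. So $q''$ and $j$ leave at most eight values for $d$, and $q''$ and $d$ determine $q$. The label $\lambda$ is one of the $\Oh(\lg^2m)$ labels that ever appear in $L_j(q''+d)$. Thus each sample is charged $\Oh(\lg^3m)$ times, and the memo has $\Oh(m)$ entries.

\paragraph{Time.}
Each completed miss calls $\learn$ or enlarges the memo, so there are $\Oh(m)$ completed misses. A call has, per scale, at most $16$ outermost steps and at most one miss that is not completed. The number of steps is therefore $\Oh(m)$, plus $\Oh(1)$ per call and scale.

Without its recursion and the lifetime cost of the caches, a step of scale $j\ge1$ takes $\Oh(\mu\lg(2+G/j))$ time by Lemma~\ref{lemFast}. This is $\Oh(t)$ by~\eqref{eqBudget}, which proves the bound for general $\Lambda$. For $\Lambda\le\tau^6$, the sum over all $\Oh(G)$ scales is
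$\Oh\bigl(\mu\sum_{j=1}^{\Oh(G)}\lg(2+G/j)\bigr)=\Oh(G\mu)=\Oh(t)$.
\end{proof}

\subsection{Long Extensions}

Beyond length $\tau^6$ we switch to difference covers~\cite{BK03,BGSV14}, which we index lazily. In the next lemma, $\Com$ may be any set of at most $m\tau$ positions, unknown to the algorithm. Let $U$ arise from $\Com$ by stretching each maximal interval to the right to $13$ times its length. Then $\Com\subseteq U$ and $|U|\le13m\tau$.

\begin{lemma}\label{lemLong}
Consider queries $(p,q,h)$ with $p\ne q$ and $\tau^6\le h\le h':=\lce(p,q)$, such that $[p..p+h')\cup[q..q+h')\subseteq\Com$. Given \emph{handles} for $p$ and $q$, we can return $h'$ in $\Oh(1+\lg(h'/h))$ time. A handle is one word, is computed in $\Oh(\mu)$ time, and stays valid. All queries together additionally need $\Oh(m)$ time and space, and $\Oh(m/\lg m)$ calls of $\match$ that are confined to $U$.
\end{lemma}
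\begin{proof}
For $k\ge0$, let $v_k:=2^k\tau^3$ and $M_k:=v_k^2$. Let $X_k$ be the set of all $x$ with $x\bmod M_k<v_k$ or $v_k\mid x$. For $\delta:=(((p-q)\bmod v_k)-p)\bmod M_k$, both $p+\delta$ and $q+\delta$ lie in $X_k$.

We keep a sorted set $\mathcal{D}_k$ of the strings $T[x..x+4M_k)$ for those $x\in X_k$ that have been needed so far. Equal strings share one element. A new string is inserted by binary search, with calls $\match(x,\{y\},4M_k)$ as extensions.

To answer a query, take the $k$ with $M_k\le h<4M_k$, and get the LCP length $g$ of the strings of $p+\delta$ and $q+\delta$ from $\mathcal{D}_k$. If $g<4M_k$, then $h'=\delta+g$, since $\delta<h$. Otherwise $h'\ge M_{k+1}$, and we repeat with $h:=M_{k+1}$. There are $\Oh(1+\lg(h'/h))$ rounds, and always $k\le\lg m$.

It remains to find the two elements of $\mathcal{D}_k$ in constant time. A \emph{page} of order $k$ is an aligned interval of length $M_k$. When first needed, it is entered into a dictionary and gets an array of $2v_k$ slots, which point from its positions in $X_k$ to their elements. The handle of $p$ points to the page of order $0$ containing $p$. For each $k$, this page leaves only two candidates for the page of order $k$ containing $p+\delta$. Each page of order $0$ stores a table of $\Oh(\lg m)$ pointers to these candidates, filled on demand.

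Every page of order $k$ that we need meets a maximal interval $I$ of $\Com$ with $|I|\ge M_k$. Such an interval meets at most $3|I|/M_k$ pages. The total number of slots is therefore $\sum_k\Oh(m\tau/v_k)=\Oh(m/\tau^2)=\Oh(m/\lg^2m)$. Each slot causes at most one insertion, with $\Oh(\lg m)$ calls of $\match$. The $\Oh(m/\tau^5)$ tables cost $\Oh(\lg^2m)$ time each. Finally, each inserted $x$ lies in such an interval $I$, so $[x..x+12M_k)\subseteq U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLCE}]
Round $\tau$ up to a power of two, and let $m:=\max(4,\lceil n/\tau\rceil)$ and $\Com:=[1..n]$. For a query with $p\ne q$, call $\match(p,\{q\},\tau^6)$. If it returns $\tau^6$, continue with Lemma~\ref{lemLong}. The total time is $\Oh((m+k)t)$.
\end{proof}

\section{Sparse Suffix Sorting}\label{secSort}

A plain binary search would make $\Theta(\lg m)$ LCE queries per suffix, each costing $t$. The samples let us do with a constant number of calls of $\match$.

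\begin{lemma}\label{lemSort}
If $c\le m\tau$, then up to $m$ positions can be inserted online into a sorted set of suffixes in $\Oh(mt)$ time with $\Oh(m)$ words of space.
\end{lemma}
\begin{proof}
Let $\All$ be the sorted set of all suffixes inserted so far. The samples $\Sam\subseteq\All$ split the other members into \emph{buckets} of lexicographically consecutive suffixes. Each bucket has its own AVL tree. Let $K:=\lceil\lg^3m\rceil$. When a bucket reaches size $2K+1$, its median becomes a sample, and we rebuild the two halves in $\Oh(K)$ time. Hence $|\Sam|\le m/K$. We insert a position $p$ as follows, with $\Lambda:=\tau^6$.

\paragraph{Locating.}
We first compute $h:=\max_{q\in\All}\min(\Lambda,\lce(p,q))$ and a position $q$ attaining it. We stop this computation as soon as a call of $\match$ returns $\Lambda$.

If there are samples, we call $\match(p,\Sam,\Lambda)$. Its result is a best witness in $\Sam$, so no extension in a binary search of $\Sam$ can increase the matched length. This search therefore finds the bucket of $p$ in $\Oh(\lg m)$ time.

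Next we apply Lemma~\ref{lemBlind} to the $\Oh(\lg m)$ nodes on the top $\lceil\lg\lg m\rceil$ levels of the tree of this bucket. For the resulting position $y$ we call $\match(p,\{y\},\Lambda)$. By the same lemma, we now know the LCE of $p$ with all these nodes, and can descend through these levels. The tree has height $\Oh(\lg\lg m)$, so $\Oh(1)$ such rounds complete the descent. Each neighbor of $T[p..]$ in $\All$ is a sample or lies on the search path. Hence $h$ is the largest value we have seen.

\paragraph{Updating.}
We run the binary search in $\All$ with the first witness $q$. If $h<\Lambda$, every extension just returns $h$. If $h=\Lambda$, we use Lemma~\ref{lemLong} to compute $\lce(p,q)$ and all extensions. Each member stores its handle once it has needed it. The matched length never decreases and is at most $m\tau$, so the costs of the extensions telescope to $\Oh(\lg m)$. We insert $p$ into $\All$. Now $p$ can be compared with any member in constant time, and we add it to its bucket in $\Oh(\lg m)$ time.

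\medskip
An insertion takes $\Oh(\lg m)$ amortized time and makes $\Oh(1)$ calls of $\match$ with limit $\tau^6$, which are confined to $\Com\subseteq U$. Lemma~\ref{lemLong} adds $\Oh(m/\lg m)$ calls with larger limits. By Lemma~\ref{lemMatch}, the total time is $\Oh(mt)$.
\end{proof}

The assumption $c\le m\tau$ enters only the resource bounds. We can thus run the algorithm without knowing $c$. We \emph{abort} it when it finds a common prefix longer than $m\tau$, or is about to exceed the bounds of Lemma~\ref{lemSort}. An abort proves that the positions received so far already have $c>m\tau$.

\begin{proof}[Proof of Theorem~\ref{thmOnline}(a)]
Start with the least power of two $\tau\ge b\lg m$. After an abort, double $\tau$ and insert all positions received so far from scratch. The last run has $\tau\le2\max(b\lg m,c/m)$. The time bounds of the runs form a geometric series, whose sum is $\Oh(m\tau/b)=\Oh(c/b+m\lg m)$.
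\end{proof}

\section{Sparse Suffix Sorting in Text Space}\label{secRestore}

If $m$ is unknown, guessing it by doubling could cost $\Theta(c/b)$ time per guess. In the restore model we avoid this by guessing generously. The memory for a generous guess comes from repeated substrings of the text, an idea of~\cite{FIK}.

\begin{lemma}\label{lemFree}
Suppose that we have the SSA and SLCP of $k$ positions with $c\ge\gamma kb$, for a sufficiently large constant $\gamma$. In $\Oh(k\lg k)$ time and with $\Oh(k)$ words, we can free $\Omega(c/b)$ words of the text space. Accessing the $i$-th freed word and reading $b$ consecutive characters of the original text then take constant time. The text can be restored in $\Oh(c/b)$ time.
\end{lemma}
\begin{proof}
The set $\Com$ is the union of $k$ intervals $[p..p+h_p]$, where $h_p=\lce(p,p')$ for a neighbor $p'$ of $p$ in the SSA. Let $g:=\lfloor c/(20k)\rfloor$. A \emph{segment} is an aligned interval of length $g$ that lies in $[p+2g..p+h_p-2g)$ for some $p$. At most $7g$ positions of each $[p..p+h_p]$ are outside all segments. So the segments cover more than $c/2$ positions. There are $\Oh(k)$ segments, and we list them by sorting the intervals.

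The content of each segment has a copy that is disjoint from the segment. If $|p'-p|\ge g$, shift the segment by $p'-p$. Otherwise $T[p..p+h_p)$ has the period $|p'-p|$, and we shift by a multiple of this period in $[g..2g)$.

Join each segment by an edge to the at most two segments that its copy meets. Every subgraph of this graph has a vertex of degree at most four. We can therefore greedily choose an independent set containing a fifth of the segments. We free the chosen segments, and their copies remain intact. Each of them contains $\Omega(g/b)$ whole words, which we address through an array of the freed segments. A static deterministic dictionary redirects read accesses to the copies. It has linear size and constant query time, and is built in $\Oh(k\lg k)$ time~\cite{HMP01}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOnline}(b)]
We keep a sorted set of all received suffixes in ordinary memory, and work in phases. Suppose that a phase starts with $k\ge1$ positions, whose set $\Com$ has size $c_k$. Let $m'$ be the least power of two with $m'\ge4k$ and $m'b\lg m'\ge c_k$. We run Lemma~\ref{lemSort} from scratch, with $m'$ in place of $m$ and with the least power of two $\tau\ge b\lg m'$. This run takes $\Oh(m'\lg m')$ time and $\Oh(m')$ words.

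If $m'/k$ is below a suitable constant, these words are ordinary memory. Otherwise the minimality of $m'$ gives $c_k>(m'/2)\,b\lg(m'/2)$. Then Lemma~\ref{lemFree} supplies $\Omega(m'\lg m')$ words, which is enough.

The phase ends when the run aborts or position number $m'+1$ arrives. We restore the text, insert the pending position by a binary search with scans, and compute the new $c_k$ by sorting. The cost of $\Oh(c_k/b+k\lg k)$ is within the time bound of the next phase. In both cases $m'$ at least doubles. In the last phase, $m'=\Oh(m)$ or $m'\lg m'=\Oh(c/b)$, which proves the time bound. At termination we restore the text once more.
\end{proof}

\section{Sparse Suffix Sorting for Many Suffixes}\label{secMany}

We need two known results. The first is the algorithm of Kosolobov and Sivukhin.

\begin{lemma}[\cite{KS24}]\label{lemKS}
The sparse suffix tree of any $k=\Omega(\lg^2N)$ suffixes of a read-only string of length $N$ over $[0..N^{\Oh(1)}]$ can be built deterministically in $\Oh(N\log_kN)$ time with $\Oh(k)$ words of space.
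\end{lemma}

A set $A\subseteq[1..N-2\kappa+1]$ is \emph{$\kappa$-synchronizing} for a string $Z[1..N]$ if it has two properties. \emph{Consistency:} whether $i\in A$ depends only on $Z[i..i+2\kappa)$. \emph{Density:} for $i\in[1..N-3\kappa+2]$, we have $A\cap[i..i+\kappa)=\emptyset$ if and only if $Z[i..i+3\kappa-1)$ has a period of at most $\kappa/3$.

\begin{lemma}[\cite{KK19}]\label{lemSync}
For $\kappa<N/2$ and a string of length $N$ over $[0..N^{\Oh(1)}]$, a $\kappa$-synchronizing set of size $\Oh(N/\kappa)$ can be computed deterministically in $\Oh(N)$ time and space.
\end{lemma}

Kempa and Kociumaka~\cite{KK19} use such a set to turn a packed text into a string of length $\Oh(n/b)$ that preserves the order of the suffixes. We follow their reduction, and observe that $\Oh(n/b)$ \emph{bits} suffice for constant-time access to this string.

\begin{proof}[Proof of Theorem~\ref{thmOffline}]
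If $m\le n/(b\lg n)$, use Theorem~\ref{thmOnline}(a). So let $m>n/(b\lg n)$. Then $m\ge\sqrt n$ for large $n$, and $\Oh(n/b)$ bits fit into $\Oh(m)$ words. If $b<72$, use Lemma~\ref{lemKS} directly. Otherwise let $\kappa:=\lfloor b/24\rfloor$. We work with the virtual text $T':=T\,\$^{3\kappa}\,\#\,\$^{i}$, where $\#$ is a new character and $i\in[3\kappa..4\kappa)$ makes $|T'|$ a multiple of $\kappa$. There are at most $n^{1/3}$ strings of length $4\kappa$ over this alphabet, so we can afford lookup tables indexed by them.

\paragraph{A synchronizing set in small space.}
A \emph{tile} is a substring of $T'$ of length $4\kappa$ starting at a position congruent to $1$ modulo $\kappa$. In $\Oh(n/b)$ time we count how often each string $Y$ occurs as a tile, say $f(Y)$ times. Let $Z$ be the concatenation of $\lceil f(Y)/\sqrt n\rceil$ copies of each $Y$. Then $|Z|=\Theta(\sqrt n)$. Lemma~\ref{lemSync} gives a $\kappa$-synchronizing set $A_Z$ of $Z$. Let $A$ be the set of all $x$ such that $T'[x..x+2\kappa)$ starts at a position of $A_Z$ in $Z$.

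Every substring of $T'$ of length at most $3\kappa$ lies in a tile, and hence occurs in $Z$. So $A$ is $\kappa$-synchronizing for $T'$. Each $Y$ occurs as a tile at most $\sqrt n$ times as often as it was copied into $Z$. So $|A|\le\sqrt n\,|A_Z|=\Oh(n/b)$.

Cut $T'$ into chunks of length $\kappa$, and store the number of elements of $A$ in each chunk in unary. This bit vector has $\Oh(n/b)$ bits, and we equip it with constant-time rank and select support~\cite{Clark96}. Inside a chunk, the elements of $A$ are found by table lookup. Thus we can answer rank and select queries on $A$ in constant time.

\paragraph{Pieces.}
For $x\le n$, let $\nxt(x):=\min\{y\in A:y>x\}$. It exists by density, applied to the substring of length $3\kappa-1$ that ends with $\#$. The \emph{piece} of $x$ is $P_x:=T'[x..\nxt(x)+2\kappa)$. By consistency, no piece is a proper prefix of another. Hence the suffixes $T[x..]$ are ordered like the pairs $(P_x,T'[\nxt(x)..])$. If $\nxt(x)>n$, then $P_x$ contains the first $\$$ and differs from the pieces of all other positions.

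We encode pieces by integers of $\Oh(\lg n)$ bits in an order-preserving way. If $|P_x|>3\kappa$, density and the periodicity lemma show that $P_x$ without its first and last character has a period of at most $\kappa/3$, and that the last character breaks this period. Such long pieces, if they agree in their first $3\kappa$ characters, follow the same periodic string until just before their respective last characters. Among them, those whose last character is smaller than the periodic continuation come first, by increasing length. The others follow by decreasing length, and the last character breaks ties. The code of a piece therefore consists of its first $3\kappa$ characters (padded if necessary) and, for a long piece, of this type, its length (negated for the second type) and its last character. With a table of shortest periods, we obtain the code of a piece and the LCP length of two different pieces in constant time.

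\paragraph{Sorting.}
Let $V$ be the string of the codes of $P_x$ for $x\in A\cap[1..n]$ in text order, padded with zeros to a length $N=\Theta(n/b)$. Its last code is unique, so its suffixes are ordered like the corresponding suffixes of $T$. We do not store $V$, since each of its characters can be computed in constant time.

We apply Lemma~\ref{lemKS} to the suffixes of $V$ that correspond to the positions $\nxt(p)\le n$ with $p\in\Pos$. We add arbitrary suffixes until there are $\min(m,N)$ of them. This takes $\Oh(N)$ time and $\Oh(m)$ words. Then we radix sort $\Pos$ by the code of $P_p$ and the rank of $\nxt(p)$. This takes $\Oh(m)$ time, because $m\ge\sqrt n$, and yields the SSA.

Let $p$ and $q$ be adjacent in the SSA. If $P_p\ne P_q$, then $\lce(p,q)=\lcp(P_p,P_q)$. Otherwise a constant-time lowest common ancestor query~\cite{HT84} in the sparse suffix tree of $V$ gives the first pair of different pieces $P_x,P_y$ following them, and $\lce(p,q)=x-p+\lcp(P_x,P_y)$. This yields the SLCP in $\Oh(m)$ time.
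\end{proof}

\section{Conclusion}

We showed that sparse suffix sorting needs neither randomization nor write access to the text to run in optimal time and space, for any number of suffixes and also on packed texts. The main tool is the equality cache, which replaces the parsing of the text by bookkeeping of past comparisons.

Three questions remain open. First, if the text is read-only and $m$ is also unknown, guessing $m$ by doubling gives only $\Oh((c/\log_\sigma n+m)\lg m)$ time online. Can the bound of Theorem~\ref{thmOnline} be reached in this setting? Second, the term $m\lg m$ in that theorem is necessary for general ordered alphabets, but we have no such lower bound for integer alphabets. Third, Theorem~\ref{thmLCE} is amortized, and we do not know whether its query time can be made worst-case with $\Oh(n/\log_\sigma n)$ preprocessing time in the same space.

\end{document}
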